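\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Capa}{\mathrm{Cap}}

\numberwithin{equation}{section}

\begin{document}
\title{A resolvent construction of reduced measures\\
for Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klimsiak's theorem on reduced measures for the
equation $-Au=f(x,u)+\mu$, where $A$ is a self-adjoint Dirichlet operator
and $\mu$ is a signed measure of finite potential. Solutions of the
truncated equations decrease to the largest subsolution. The measure
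associated with the limit is the largest good measure below $\mu$, and it
differs from $\mu$ only on a set of zero capacity. The proof consists of a
monotone iteration and one estimate, obtained by testing against excessive
functions. It needs no stochastic calculus, no Kato inequality and no
compactness theorem.
\end{abstract}

\section{Introduction}
\label{sec1}

Let $A$ be the generator of a transient regular symmetric Dirichlet form on
$L^2(E;m)$ whose resolvent has a density with respect to $m$. This paper is
about the equation
\begin{equation}
\label{eq1.1}
-Au=f(x,u)+\mu,
\end{equation}
in which $f(x,\cdot)$ is continuous, nonincreasing and zero on
$(-\infty,0]$, and $\mu$ is a signed, possibly unbounded, measure of finite
potential. We write $\mu=\mu_d+\mu_c$ for the splitting of $\mu$ into a part
which charges no set of zero capacity and a part carried by such a set.

B\'enilan and Brezis \cite{BB} found that (\ref{eq1.1}) can fail to be
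solvable when $A=\Delta$ and $\mu$ is a Dirac mass. Measures for which it is
solvable are called good. For the Laplacian on a bounded domain and bounded
$\mu$, Brezis, Marcus and Ponce \cite{BMP} proved that truncating $f$ and
passing to the limit produces the largest subsolution $u^*$. They also proved
that the reduced measure $\mu^*=-Au^*-f(\cdot,u^*)$ is the largest good
measure below $\mu$, and that $\mu-\mu^*$ is carried by a set of zero
capacity. Their proof rests on Kato's inequality for measures \cite{BP} and
on the inverse maximum principle \cite{DP}.

The extension of these statements to Dirichlet operators is the central
result of Klimsiak's paper \cite{K} (Theorem 5.2 and Proposition 5.4 in the
arXiv version). There, solutions are first described probabilistically, by
means of the Doob--Meyer decomposition and limit theorems for
semimartingales. Comparison is then derived from the Tanaka--Meyer formula,
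and existence for the truncated equations from Schauder's theorem and a
compactness theorem for excessive functions. The limit is identified with the
help of a representation theorem of Getoor and Glover \cite{GG}. Reduced
measures for nonmonotone $f$ were later constructed in \cite{K2} by the
method of sub- and supersolutions. Related integral equations are studied in
\cite{BH}, using the domination principle and Schauder's theorem, and in
\cite{K3}, using a Kato-type inequality and compactness of supermedian
functions.

Our aim is to prove the theorem of \cite{K}, in its original generality,
without any of these tools. Let $R_\alpha$ be the resolvent, $R=R_0$ and
$g=-f$. We approximate $g$ from below by Lipschitz functions $g_n$. For these
a monotone iteration gives a solution $w_n$ which lies above all
subsolutions, so no separate comparison principle is required. The $w_n$
decrease to a function $u$, and it remains to understand the defect
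$q=R(\mu-g(\cdot,u))-u$. We show that, for every good measure $\nu\le\mu$,
\begin{equation}
\label{eq1.2}
0\le q-\alpha R_\alpha q\le R_\alpha(\mu-\nu)_c,\qquad \alpha>0.
\end{equation}
This one estimate says that $q$ is the potential of a positive measure, that
this measure is carried by a set of zero capacity, and that it is at most
$\mu-\nu$. Thus the existence of $\mu^*$, the equality $(\mu^*)_d=\mu_d$ and
the maximality of $\mu^*$ are obtained together. The argument also yields the
existence of solutions of the truncated equations, whether or not $R1$ is
finite.

Several ingredients are borrowed. The passage to a decreasing limit and the
use of the good measure $-\mu^-$ come from \cite{BMP}. Monotone iteration is
classical (see \cite{S}), and so is Lipschitz approximation by
inf-convolution (see, e.g., \cite{LS}). Testing against functions which
concentrate near a set of zero capacity is familiar from \cite{BaP,DP}. What
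we add is the direct route through (\ref{eq1.2}).

Section \ref{sec2} lists the textbook facts that we use. The proof occupies
Sections \ref{sec3}--\ref{sec5}. Section \ref{sec6} is independent of it and
contains a short proof of another principal result of \cite{K}, the
probabilistic description of solutions. We do not revisit the results of
\cite{K} on Kato's inequality and on power nonlinearities.

\section{Preliminaries}
\label{sec2}

The setting is that of \cite{K}. The space $E$ is locally compact, separable
and metric, $m$ is a Radon measure with full support, and $(\EE,D[\EE])$ is a
transient regular symmetric Dirichlet form on $L^2(E;m)$ with generator $A$
and capacity $\Capa$. The associated Hunt process is $(X_t,P_x)$, its life
time is $\zeta$, and $\sigma_G=\inf\{t>0:X_t\in G\}$. Functions vanish at the
cemetery point. The resolvent kernels $R_\alpha(x,\cdot)$ are assumed to be
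absolutely continuous with respect to $m$ for every $x$. They then have
symmetric densities $r_\alpha(x,y)$, $\alpha\ge0$, which are
$\alpha$-excessive in each variable \cite[Lemma 4.2.4]{FOT}. We put
$R_\alpha\lambda=\int r_\alpha(\cdot,y)\,\lambda(dy)$, $R=R_0$, $r=r_0$ and
$(\eta,\lambda)=(\lambda,\eta)=\int\eta\,d\lambda$. A function $h$ is
identified with the measure $h\cdot m$. The abbreviation a.e.\ refers to $m$,
and q.e.\ means outside a set of zero capacity. Such sets are $m$-null.

By $\BM$ we denote the class of signed Borel measures $\mu$ with
$R|\mu|<\infty$ q.e., and by $\BM^+$ its positive elements. For the
decomposition $\mu=\mu_d+\mu_c$ see \cite{FST}. A function $V\ge0$ is
quasi-$L^1$ if, for q.e.\ $x$, $P_x$-a.s.\ $\int_0^tV(X_s)\,ds<\infty$ for
all $t$ (see \cite{KR}).

The following facts are standard. For (P1)--(P3) see \cite[Chapters II, V,
VI]{BG} and \cite[Chapter 4]{FOT}.
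\begin{enumerate}
\item[(P1)] For positive $\lambda,\eta$ we have
$(R_\alpha\lambda,\eta)=(\lambda,R_\alpha\eta)$ and
$R_\beta\lambda\nearrow R\lambda$ as $\beta\searrow0$. The kernels $R_\alpha$
commute, and
$R_\beta\lambda=R_\alpha\lambda+(\alpha-\beta)R_\beta R_\alpha\lambda$ for
$0\le\beta<\alpha$.
\item[(P2)] The $\alpha$-excessive functions are Borel and right continuous
along paths. They form a cone which is closed under minima and increasing
limits. This cone contains the excessive functions, the potentials
$R_\alpha\lambda$ with $\lambda\ge0$, and the functions
$x\mapsto E_x\int_{\sigma_G}^\infty e^{-\alpha t}\eta(X_t)\,dt$ with $G$ open
and $\eta\ge0$. For $\alpha>0$, each of its elements is an increasing limit
of potentials $R_\alpha\eta_i$ of functions $\eta_i\ge0$.
\item[(P3)] An inequality between excessive functions which holds a.e.\ holds
everywhere. An excessive function which is finite a.e.\ is finite q.e.\ and
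quasi-continuous.
\item[(P4)] There is a Borel function $\psi>0$ with $R\psi\le1$
\cite[Corollary 1.3.6]{O}. Given $\lambda\in\BM^+$, we can decrease $\psi$ so
that also $(R\lambda,\psi)=(\lambda,R\psi)<\infty$. As $R\psi>0$, the measure
$\lambda$ is $\sigma$-finite.
\item[(P5)] If $V$ is quasi-$L^1$, then $V\cdot m$ is a smooth measure. This
provides closed sets $F_1\subset F_2\subset\dots$ such that
$\int_{F_k}V\,dm<\infty$ and $\lim_k\sigma_{E\setminus F_k}\ge\zeta$,
$P_x$-a.s.\ for q.e.\ $x$ \cite[Theorem 5.1.4, Lemma 5.1.6]{FOT}.
\end{enumerate}

By (P3), an inequality $R\lambda_1\le R\lambda_2$ with
$\lambda_1,\lambda_2\in\BM$ holds q.e.\ as soon as it holds a.e. In Sections
\ref{sec3}--\ref{sec5}, relations between functions are therefore meant a.e.\
unless stated otherwise.

\section{Linear equations}
\label{sec3}

For $\lambda\in\BM$, the equation $-Az=\lambda$ means that $z=R\lambda$ q.e.
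By (P1), it implies
\begin{equation}
\label{eq3.1}
z-\alpha R_\alpha z=R_\alpha\lambda,\qquad\alpha>0.
\end{equation}
The measure $\lambda$ is determined by $z$. We recall the standard argument
(cf.\ \cite[Lemma 3.5]{K}). Suppose that $z=0$, and take $\psi$ from (P4) for
$|\lambda|$. By (\ref{eq3.1}) and symmetry,
$(\lambda,\alpha R_\alpha(\xi R\psi))=0$ for $\xi\in C_b(E)$. As
$\alpha\to\infty$, the integrand tends pointwise to $\xi R\psi$ and is
dominated by $\|\xi\|_\infty R\psi$. Hence $R\psi\cdot\lambda=0$, and so
$\lambda=0$.

We need two converses of (\ref{eq3.1}). Let $\PP$ be the space of measurable
functions $z$ such that $|z|\le R\lambda$ for some $\lambda\in\BM^+$. Since
$\alpha R_\alpha R\lambda\le R\lambda$, each $R_\alpha$ with $\alpha>0$ maps
$\PP$ into itself.

\begin{lm}
\label{lm3.1}
Let $z\in\PP$. If $z-\alpha R_\alpha z=R_\alpha b$ for some $\alpha>0$ and
some function $b\ge0$, then $z=Rb$.
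\end{lm}
\begin{proof}
For $0<\beta<\alpha$, applying $I+(\alpha-\beta)R_\beta$ to both sides gives
$z-\beta R_\beta z=R_\beta b$. Let $\beta\searrow0$. If $|z|\le R\lambda$,
then $|\beta R_\beta z|\le R\lambda-R_\beta\lambda\to0$, while
$R_\beta b\nearrow Rb$.
\end{proof}

The next lemma is an elementary substitute for the representation theorem of
\cite{GG}.

\begin{lm}
\label{lm3.2}
Let $q\in\PP$ and $\gamma\in\BM^+$. If
$0\le q-\alpha R_\alpha q\le R_\alpha\gamma$ for all $\alpha>0$, then
$q=R\kappa$ for a measure $\kappa$ with $0\le\kappa\le\gamma$.
\end{lm}
\begin{proof}
Put $q_\alpha=q-\alpha R_\alpha q$. Lemma \ref{lm3.1} with $z=R_\alpha q$ and
$b=q_\alpha$ shows that $q-q_\alpha=\alpha Rq_\alpha$. By (P4), choose $\psi$
with $R\psi\le1$ and $(|q|+R\gamma,\psi)<\infty$. For every Borel function
$\eta$ with $\eta/\psi$ bounded,
\[
(q-q_\alpha,\eta)=(\alpha q_\alpha,R\eta)
\le(\alpha R_\alpha\gamma,(R\eta)^+)
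=(\gamma,\alpha R_\alpha(R\eta)^+).
\]
Let $\alpha\to\infty$. On the left,
$0\le q_\alpha\le R\gamma-\alpha R_\alpha R\gamma\searrow0$. On the right,
$(R\eta)^+=R\eta^+-R\eta^+\wedge R\eta^-$ is a difference of
$\gamma$-integrable excessive functions, so
$\alpha R_\alpha(R\eta)^+\to(R\eta)^+$ in $L^1(\gamma)$. Therefore
\[
(q,\eta)\le(\gamma,(R\eta)^+).
\]
Using this for $\pm\eta$, we see that $R\eta\mapsto(q,\eta)$ is a well
defined linear functional on a subspace of $L^1(\gamma)$. It is dominated by
the sublinear functional $\xi\mapsto(\gamma,\xi^+)$. By the Hahn--Banach
theorem it extends to $L^1(\gamma)$ with the same bound, so it is given by a
density $\theta$ with $0\le\theta\le1$. For $\kappa=\theta\cdot\gamma$ we get
$(q,\eta)=(\kappa,R\eta)=(R\kappa,\eta)$ for all $\eta$ as above. Thus
$q=R\kappa$.
\end{proof}

\section{Semilinear equations}
\label{sec4}

From now on $\mu\in\BM$ is fixed. We put $g=-f$ and write $g(v)$ for the
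function $x\mapsto g(x,v(x))$. The function $g:E\times\BR\to\BR$ is
measurable in $x$ and satisfies:
\begin{enumerate}
\item[(H1)] for each $x$, $g(x,\cdot)$ is continuous, nondecreasing and zero
on $(-\infty,0]$,
\item[(H2)] for each $y$, $g(\cdot,y)$ is quasi-$L^1$.
\end{enumerate}
These are the hypotheses of \cite[Section 5]{K}. The condition
$f(\cdot,0)\cdot m\in\BM$, also listed there, holds trivially.

\begin{df}
A measurable function $v$ is a \emph{$g$-subsolution with datum $\nu$} if
$\nu\in\BM$, $\nu\le\mu$, $g(v)\in\BM$ and $v=R(\nu-g(v))$ q.e. It is a
\emph{$g$-solution} if this holds with $\nu=\mu$.
\end{df}

These are the subsolutions and solutions of (\ref{eq1.1}) in the sense of
\cite{K}. If the equality holds only a.e., it holds q.e.\ after $v$ is
changed on a null set. Two observations are immediate.
\begin{enumerate}
\item[(S1)] $-R\mu^-$ is a $g$-subsolution with datum $-\mu^-$.
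\item[(S2)] If $0\le\tilde g\le g$, then a $g$-subsolution $v$ with datum
$\nu$ is a $\tilde g$-subsolution with datum $\nu-(g(v)-\tilde g(v))$.
\end{enumerate}

\subsection{Lipschitz nonlinearities}

\begin{stw}
\label{stw4.1}
Assume {\rm(H1)}, and let the functions $g(x,\cdot)$ be Lipschitz with a
common constant $\alpha>0$. Then there is a $g$-solution $w$ such that
$v\le w$ for every $g$-subsolution $v$.
\end{stw}
\begin{proof}
The function $y\mapsto\alpha y-g(x,y)$ is nondecreasing and bounded in
modulus by $\alpha|y|$. Hence
\[
\Phi(z)=R_\alpha(\mu+\alpha z-g(z))
\]
is an order preserving map of $\PP$ into itself. By (\ref{eq3.1}),
$\Phi(R\mu)\le R\mu$, so the iterates $\Phi^j(R\mu)$ decrease to some $w$.

If $v$ is a $g$-subsolution with datum $\nu$, then $v\le R\nu\le R\mu$. Also,
by (\ref{eq3.1}), $v=R_\alpha(\nu+\alpha v-g(v))\le\Phi(v)$. By induction,
$v\le\Phi^j(R\mu)$ for all $j$, so $v\le w$. In particular, by (S1), all the
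iterates lie between $-R\mu^-$ and $R\mu$, and dominated convergence gives
$w=\Phi(w)$. For $z=R\mu-w$ this reads $z-\alpha R_\alpha z=R_\alpha g(w)$.
By Lemma \ref{lm3.1}, $R\mu-w=Rg(w)$. Hence $g(w)\in\BM$ and $w$ is a
$g$-solution.
\end{proof}

\subsection{Concentration of the nonlinear term}

The following lemma is the core of the proof. It bounds the loss in Fatou's
lemma by the concentrated part of any dominating measure.

\begin{lm}
\label{lm4.2}
Assume {\rm(H1)} and {\rm(H2)}. Let $\alpha>0$, let $U$ be an a.e.\ finite
excessive function, and let $\lambda$ be a positive $\sigma$-finite measure
with $R_\alpha\lambda<\infty$ a.e. Suppose that
\[
0\le h_n\le g(U),\qquad R_\alpha h_n\le R_\alpha\lambda,\qquad
h_n\to h,\qquad R_\alpha h_n\to p.
\]
Then $0\le p-R_\alpha h\le R_\alpha\lambda_c$.
\end{lm}
\begin{proof}
The first inequality is Fatou's lemma. For the second, fix a Borel function
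$\eta$ with $0\le\eta\le\alpha$ and $(R_\alpha\lambda,\eta)<\infty$, and put
$\phi=R_\alpha\eta$. Then $\phi\le1$ and $\phi\in L^1(\lambda)$. Given
$j\ge1$, take the sets $F_k$ from (P5) for $V=g(\cdot,j)$ and define
\[
e_{j,k}(x)=E_x\int_{\sigma_{E\setminus F_k}}^\infty
e^{-\alpha t}\eta(X_t)\,dt,\qquad
\phi_{j,k}=\phi\wedge\big(e_{j,k}+U/j\big).
\]
The function $\phi_{j,k}$ has three properties.
\begin{enumerate}
\item[(a)] It is $\alpha$-excessive, hence an increasing limit of potentials
$R_\alpha\eta_i$. By symmetry and $R_\alpha h_n\le R_\alpha\lambda$, it
follows that $(\phi_{j,k},h_n)\le(\phi_{j,k},\lambda)$ for all $n$.
\item[(b)] It equals $\phi$ outside $F_k\cap\{U<j\}$, because $\phi\le1$ and
$e_{j,k}=\phi$ on the open set $E\setminus F_k$. On $F_k\cap\{U<j\}$ the
$h_n$ are dominated by $g(\cdot,j)$, which is integrable there. Hence
$(\phi-\phi_{j,k},h_n)\to(\phi-\phi_{j,k},h)\le(\phi,h)$ as $n\to\infty$.
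\item[(c)] We have $\lim_j\lim_k\phi_{j,k}=0$ q.e., because
$\lim_ke_{j,k}=0$ q.e.\ by (P5), and $U<\infty$ q.e.
\end{enumerate}
By dominated convergence, (a) and (b),
\[
(p,\eta)=\lim_n(\phi,h_n)\le(\phi,h)+(\phi_{j,k},\lambda)
\le(\phi,h)+(\phi,\lambda_c)+(\phi_{j,k},\lambda_d).
\]
By (c) and dominated convergence, the last term disappears when we let
$k\to\infty$ and then $j\to\infty$. Thus
$(p,\eta)\le(R_\alpha h+R_\alpha\lambda_c,\eta)$. Since $\eta$ was arbitrary,
the lemma follows.
\end{proof}

\section{Good measures and reduced measures}
\label{sec5}

A measure $\nu\in\BM$ is \emph{good} if (\ref{eq1.1}) has a solution when
$\mu$ is replaced by $\nu$.

\begin{tw}
\label{tw5.1}
Assume {\rm(H1)} and {\rm(H2)}. Let $\mu\in\BM$ and $f_n=f\vee(-n)$.
\begin{enumerate}
\item[\rm(i)] For each $n$ the equation $-Au_n=f_n(x,u_n)+\mu$ has a unique
solution, and $u_n\searrow u^*$ q.e., where $u^*$ is the largest subsolution
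of {\rm(\ref{eq1.1})}.
\item[\rm(ii)] The measure $\mu^*=-Au^*-f(\cdot,u^*)$ satisfies
$0\le\mu-\mu^*\le(\mu^+)_c$. In particular, $\mu^*-\mu_d$ is carried by a set
of zero capacity and $\mu^*-\mu_d\le\mu_c$.
\item[\rm(iii)] $\mu^*$ is the largest good measure not exceeding $\mu$.
\end{enumerate}
\end{tw}
\begin{proof}
\emph{Step 1. Approximation.} Set
\[
g_n(x,y)=\inf_{t\in\mathbb Q}\big\{g(x,y-t)\wedge n+n|t|\big\}.
\]
Each $g_n$ satisfies (H1), is $n$-Lipschitz in $y$ and is at most
$g\wedge n$. Moreover, $g_n(x,\cdot)\nearrow g(x,\cdot)$, locally uniformly
by Dini's theorem. Let $w_n$ be the $g_n$-solution from Proposition
\ref{stw4.1}. By (S2), the $w_n$ decrease to a function $u$ which lies above
every $g$-subsolution. In particular, $-R\mu^-\le u\le w_n\le R\mu^+$.

Put $h_n=g_n(w_n)$ and $h=g(u)$. Then $0\le h_n\le g(R\mu^+)$, $h_n\to h$ and
$Rh_n=R\mu-w_n\le R\mu^+$. By Fatou's lemma, $h\in\BM$. Hence
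\[
q=R(\mu-h)-u
\]
belongs to $\PP$. For $\alpha>0$, (\ref{eq3.1}) and dominated convergence
give
\begin{equation}
\label{eq5.1}
R_\alpha h_n=R_\alpha\mu-w_n+\alpha R_\alpha w_n\longrightarrow
R_\alpha h+(q-\alpha R_\alpha q).
\end{equation}

\emph{Step 2. The defect.} Let $v$ be any $g$-subsolution, with datum $\nu$.
By (\ref{eq3.1}),
\[
0\le w_n-v=R_\alpha\big(\mu-\nu+g(v)-h_n+\alpha(w_n-v)\big).
\]
Therefore $R_\alpha h_n\le R_\alpha\lambda$ for all $n$, where
\[
\lambda=(\mu-\nu)+\big(g(v)+\alpha(w_1-v)\big)\cdot m.
\]
Here $\lambda\ge0$, $R_\alpha\lambda<\infty$ a.e.\ and
$\lambda_c=(\mu-\nu)_c$. By (\ref{eq5.1}) and Lemma \ref{lm4.2} with
$U=R\mu^+$,
\[
0\le q-\alpha R_\alpha q\le R_\alpha(\mu-\nu)_c,\qquad\alpha>0.
\]
By Lemma \ref{lm3.2}, $q=R\kappa$ with
\begin{equation}
\label{eq5.2}
0\le\kappa\le(\mu-\nu)_c\le\mu-\nu.
\end{equation}
At least one subsolution exists by (S1). Since $\kappa$ is determined by $q$,
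it does not depend on $v$.

Let $\mu^*=\mu-\kappa$ and $u^*=R(\mu^*-h)$. Then $u^*=u$ a.e., so $u^*$ is a
$g$-subsolution with datum $\mu^*$, and by Step 1 it is the largest
$g$-subsolution. In particular, $\mu^*$ is good. Taking $\nu=-\mu^-$ in
(\ref{eq5.2}) gives (ii). Every good measure $\nu\le\mu$ is the datum of a
$g$-subsolution, so (\ref{eq5.2}) gives $\nu\le\mu^*$. This proves (iii).

\emph{Step 3. The truncated equations.} If $g$ is bounded, then
$R_\alpha h_n\to R_\alpha h$ by dominated convergence. In that case $q=0$ by
(\ref{eq5.1}) and Lemma \ref{lm3.1}, so $u^*$ is a solution. Applying this to
$g\wedge n$, we obtain a $(g\wedge n)$-solution $u_n$ which lies above all
$(g\wedge n)$-subsolutions. It is the only solution, since any other one,
$v$, satisfies $v\le u_n$ and hence
\[
0\le u_n-v=-R\big((g\wedge n)(u_n)-(g\wedge n)(v)\big)\le0.
\]
Since $g_n\le g\wedge n\le g\wedge(n+1)\le g$, (S2) shows that
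$u^*\le u_{n+1}\le u_n\le w_n$. Thus $u_n\searrow u^*$ a.e. Equivalently, the
excessive functions $R((g\wedge n)(u_n))$ increase a.e.\ to $R(h+\kappa)$. By
(P2) and (P3) they do so everywhere, and hence $u_n\searrow u^*$ q.e.
\end{proof}

\begin{uw}
The other assertions of \cite[Proposition 5.4]{K} follow at once. By (ii),
$(\mu^*)_d=\mu_d$ and $|\mu^*|\le|\mu|$, and $\mu$ is good whenever
$(\mu^+)_c=0$. By (iii), the map $\mu\mapsto\mu^*$ is order preserving.
\end{uw}

\section{Probabilistic solutions}
\label{sec6}

In \cite[Theorems 3.6 and 3.7]{K} it is shown that $u=R\mu$ can be described
in terms of the process $u(X)$. Although this description was not needed
above, it also has a short proof. We use Hunt's switching identity
\cite[Theorem VI.1.16]{BG}: for every open set $G$,
\begin{equation}
\label{eq6.1}
E_x\,r(X_{\sigma_G},y)=E_y\,r(X_{\sigma_G},x),\qquad x,y\in E.
\end{equation}
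Here $X_\infty$ is the cemetery point. By $A^{\mu_d}$ we denote the
continuous additive functional in Revuz correspondence with $\mu_d$, so that
$E_xA^{\mu_d}_\zeta=R\mu_d(x)$ q.e.\ (see \cite[Section 5.1]{FOT}).

\begin{tw}
\label{tw6.1}
Let $\mu\in\BM$ and $u=R\mu$. For q.e.\ $x$ the following hold.
\begin{enumerate}
\item[\rm(a)] The additive functional $M_t=u(X_t)-u(X_0)+A^{\mu_d}_t$ is a
$P_x$-local martingale.
\item[\rm(b)] If $\tau_k$ are stopping times such that
$\tau_k\nearrow T\ge\zeta$ and $E_x\sup_{t\le\tau_k}|u(X_t)|<\infty$ for each
$k$, then $E_xu(X_{\tau_k})\to R\mu_c(x)$.
\end{enumerate}
\end{tw}
\begin{proof}
(a) By linearity we may assume that $\mu\ge0$. By the Markov property,
$R\mu_d(X_t)+A^{\mu_d}_t=E_x(A^{\mu_d}_\zeta|\FF_t)$ is a martingale. It
remains to treat $w=R\mu_c$. Choose decreasing open sets $G_k$ which carry
$\mu_c$ and whose $\EE_1$-capacities tend to zero. Then
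$\sigma_k:=\sigma_{G_k}\nearrow\infty$, $P_x$-a.s.\ for q.e.\ $x$
\cite[Section 4.2]{FOT}. For $G=G_k$ and $y\in G_k$, the right-hand side of
(\ref{eq6.1}) is $r(x,y)$. Integrating with respect to $\mu_c(dy)$ gives
$E_xw(X_{\sigma_k})=w(x)$. If $w(x)<\infty$, then $w(X)$ is a positive right
continuous $P_x$-supermartingale, so
\[
w(x)=E_xw(X_{\sigma_k})\le E_xw(X_{t\wedge\sigma_k})\le w(x).
\]
The supermartingale stopped at $\sigma_k$ thus has constant expectation, and
is a martingale.

(b) If $R|\mu|(x)<\infty$, then $\beta R_\beta R|\mu|(x)\to0$ as
$\beta\searrow0$. Hence the positive supermartingale $R|\mu|(X_t)$ tends to
zero, and $u(X_t)\to0=u(X_\infty)$, $P_x$-a.s. The local martingale $M$
stopped at $\tau_k$ is dominated by an integrable random variable. Therefore
$E_xu(X_{\tau_k})=u(x)-E_xA^{\mu_d}_{\tau_k}\to R\mu(x)-R\mu_d(x)$.
\end{proof}

Conversely, let a function $u$ satisfy (a) and (b). Taking expectations along
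a sequence as in (b) gives $u=R\mu_c+R\mu_d$ q.e., as observed in
\cite[Proposition 3.12]{K}. So the two notions of solution agree.

\end{document}
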